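\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Determinants of Mahler measures at all CM parameters}
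\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_t$ be the elliptic curve over $\Q(t)$ attached to $x+x^{-1}+y+y^{-1}+\sqrt t$ or to $x^3+y^3+1-\sqrt[3]{t}xy$, and let $n=[\Q(t):\Q]$. Samart and Tao expressed $L^{(n)}(E_t,0)$ as a rational multiple of a determinant of Mahler measures when $E_t$ has complex multiplication and $t$ is totally real of degree $2$ or $4$. We prove this for totally real CM parameters of every degree, with a closed formula for the constant. We then obtain an $n\times n$ determinant formula for every CM parameter, of any signature, whose entries are Mahler measures of products and quotients of members of the same family. Finally, we show that the extension to curves without complex multiplication conjectured by Samart and Tao is false as stated.
\end{abstract}

\maketitle

\section{Introduction}

The (logarithmic) Mahler measure $\m(G)$ of a non-zero rational function $G\in\CC(x,y)$ is the average of $\log|G|$ over the torus $|x|=|y|=1$. This paper concerns the families
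\[P_t=x+\frac1x+y+\frac1y+\sqrt t,\qquad Q_t=x^3+y^3+1-\sqrt[3]{t}\,xy,\]
whose zero loci have the Weierstrass models
\begin{align*}
\FF_t&: Y^2=X^3+t(t-8)X^2+16t^2X &&(t\ne0,16),\\
\mathcal C_t&: Y^2=X^3-27t^2\bigl(X-4t(t-27)\bigr)^2 &&(t\ne0,27).
\end{align*}
We write $(R_t,E_t)$ for either $(P_t,\FF_t)$ or $(Q_t,\mathcal C_t)$, and call $t$ a \emph{CM parameter} if $E_t$ has complex multiplication. The $L$-function of $E_t$ is always taken over $\Q(t)$. Put $\mu(t)=\m(P_t)$. For real $t$ put $\m^*(t)=\m(R_t)$, except that for the family $Q_t$ and $-1<t<27$ we let $\m^*(t)$ be Samart's modified Mahler measure $\tilde{\mathrm n}(t)$ \cite{Sa}.

Boyd \cite{Bo} and Rodriguez Villegas \cite{RV} found numerically that $\m(R_t)$ is a rational multiple of $L'(E_t,0)$ for many integers $t$. The rational CM cases are proved in \cite{RV,Ro,TG}. Over a field of degree $n$, Beilinson's conjecture suggests an $n\times n$ determinant instead. Guo, Ji, Liu and Qin \cite{GJLQ}, Tao, Guo and Wei \cite{TGW}, and Tao and Guo \cite{TG} proved real quadratic instances. Samart and Tao \cite[Theorems 5.2 and 5.4]{ST} then treated all $75$ Galois orbits of totally real CM parameters of degree $2$ or $4$. In each case a determinant built from the numbers $\m^*(t^\sigma)$ is a non-zero rational multiple of $L^{(n)}(E_t,0)$. They found the coefficients numerically and verified each identity using Sturm bounds. For other recent evaluations at CM points, see \cite{Me,Zh}.

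Their work leaves three questions.
\begin{itemize}
\item[(i)] Does the theorem hold in every degree, and what are the constants?
\item[(ii)] Is there a determinant formula when $t$ is not totally real?
\item[(iii)] Can complex multiplication be replaced by the existence of isogenies between the conjugate curves, as in \cite[Conjecture 7.1]{ST}?
\end{itemize}

Theorem~\ref{T:real} answers (i) with one formula. It covers the $75$ orbits above, and also $41$ orbits of degree $8$ and $13$ of degree $16$. For example, let $t(\tau)$ be the Hauptmodul of level $4$ recalled in Section~\ref{S:tools}, and put $t_{a,j}=t\bigl(\frac j2+\frac{\sqrt{-210}}{4a}\bigr)$. Then
\begin{equation}\label{E:16}
\det\Bigl((-1)^{ij}\chi_{-4}(g)\,g\;\mu(t_{ab/g^2,\,i+j})\Bigr)_{(a,i),(b,j)}=\pm\frac{L^{(16)}(\FF_{t_{1,0}},0)}{16!},
\end{equation}
where $a,b$ run over the positive divisors of $105$, $g=\gcd(a,b)$, and $i,j\in\{0,1\}$.

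Only finitely many CM parameters are totally real, so (ii) concerns almost all of them. The difficulty, noted in \cite[\S7]{ST}, is that a complex place contributes two regulator periods but only one Mahler measure. We show that the missing period is an integer combination of Mahler measures at isogenous parameters (Theorem~\ref{T:span}). This leads to our main result, Theorem~\ref{T:all}: \emph{for every CM parameter $t$, of degree $n$,}
\[\det\bigl(\m(G_{ij})\bigr)_{1\le i,j\le n}\in\Q^\times\cdot L^{(n)}(E_t,0),\]
\emph{where each $G_{ij}$ is a product of integer powers of polynomials $R_{t'}$ with the same CM field.} No modified Mahler measure occurs here.

The answer to (iii) is no. Theorem~\ref{T:false} shows that the conjecture, as stated, has infinitely many counterexamples.

The passage from Eisenstein--Kronecker series at CM points to Hecke $L$-values is classical. It underlies the work of Bloch \cite{Bl} and Deninger \cite{De} on Beilinson's conjecture, where the torsion points may be chosen to suit the character. Here the polynomial prescribes the torsion point, so we have to compute the resulting local factors for arbitrary orders and show that none of them vanishes. Theorem~\ref{T:span} rests on the Hecke relations of Lal\'in and Rogers \cite{LR}.

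Section~\ref{S:tools} contains the analytic tools. We classify the CM parameters in Section~\ref{S:CM} and compute the relevant $L$-values in Section~\ref{S:L}. The determinant formulas are proved in Section~\ref{S:main} and illustrated in Section~\ref{S:ex}. Section~\ref{S:non} treats question (iii), and Section~\ref{S:end} records what remains open.

\section{The toolbox}\label{S:tools}

Put $(N,\ell,\kappa)=(4,2,16)$ for $P_t$ and $(N,\ell,\kappa)=(3,3,9\sqrt3)$ for $Q_t$, and let $\chi=\chi_{-N}=\bigl(\frac{-N}{\cdot}\bigr)$. The function
\[t(\tau)=\frac{\eta(2\tau)^{24}}{\eta(\tau)^8\eta(4\tau)^{16}}\quad(N=4),\qquad t(\tau)=27+\frac{\eta(\tau)^{12}}{\eta(3\tau)^{12}}\quad(N=3)\]
on the upper half-plane $\mathcal H$ is a Hauptmodul for $\Gamma_0(N)$. A fundamental domain is $\mathcal D=\{\tau\in\mathcal H:|\re\tau|\le\frac12,\ |N\tau\pm1|\ge1\}$.

A \emph{marked lattice} is a pair $\x=(\Lambda,z)$, where $\Lambda\subset\CC$ is a lattice and $z\in\CC/\Lambda$ has order $N$. Let $v(\Lambda)$ be the covolume, and define
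\[\phi_\x(\omega)=\chi\Bigl(\frac{\im(\bar\omega Nz)}{v(\Lambda)}\Bigr)\quad(\omega\in\Lambda),\qquad
Z(\x)=\frac{\kappa\,v(\Lambda)}{4\pi^2}\sum_{0\ne\omega\in\Lambda}\phi_\x(\omega)\frac{\bar\omega}{|\omega|^4}.\]
With $\lambda\x=(\lambda\Lambda,\lambda z)$ and $\bar\x=(\bar\Lambda,-\bar z)$ we have
\begin{equation}\label{E:hom}
Z(\lambda\x)=\lambda^{-1}Z(\x),\qquad Z(\bar\x)=\overline{Z(\x)}.
\end{equation}
We call $\x$ \emph{real} if $\bar\x=\x$. Every marked lattice is a multiple of some $\x_\tau=(\Z+N\tau\Z,\tau)$. We have $\phi_{\x_\tau}(a+bN\tau)=\chi(a)$ and
\begin{equation}\label{E:mod}
\bar\x_\tau=\x_{-\bar\tau},\qquad \x_{\frac{a\tau+b}{c\tau+d}}=\frac{\chi(d)}{c\tau+d}\,\x_\tau\quad\text{for }\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(N).
\end{equation}
The number $t(\lambda\x_\tau):=t(\tau)$ classifies marked lattices up to homothety. The only elliptic point is $t=0$ for $N=3$, so
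\begin{equation}\label{E:rigid}
\lambda\x=\x\text{ and }t(\x)\ne0\quad\Longrightarrow\quad\lambda=1.
\end{equation}
Write $Z(\tau)=Z(\x_\tau)$ and $M(\tau)=\re Z(\tau)$.

For $N=4$ let $\Omega=\mathcal D$. For $N=3$ let $\Omega$ consist of the $\tau\in\mathcal D$ for which $\sqrt[3]{t(\tau)}$ is not interior to the set of $k$ such that $x^3+y^3+1-kxy$ vanishes on the torus. That set lies in the disc $|k|\le3$, and $t(\tau)>27$ on the imaginary axis. In both cases, therefore, $\Omega$ contains a neighborhood of the imaginary axis and all sufficiently high points of $\mathcal D$.

\begin{theorem}[\cite{RV,TG}; see {\cite[Theorem 3.1]{ST}}]\label{T:RV}
If $\tau\in\Omega$, then $\m(R_{t(\tau)})=M(\tau)$. If $N=3$ and $\tau\in\mathcal D$, then $\tilde{\mathrm n}(t(\tau))$ equals $M(\tau)$ when $-1<t(\tau)<0$, and $-2M(\tau)$ when $0<t(\tau)<27$.
\end{theorem}

A real parameter $t$ equals $t(\tau)$ for a unique $\tau\in\mathcal D$ with $\re\tau\ge0$. If $0<t<16$ (resp.\ $0<t<27$), then $|N\tau-1|=1$, and we put $\gamma_t=1-2\tau$ (resp.\ $\gamma_t=3\tau-2$). Otherwise $\re\tau\in\{0,\frac12\}$, and we put $\gamma_t=1$. Define $\y_t=\gamma_t^{-1}\x_\tau$.

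\begin{lemma}\label{L:real}
The marked lattice $\y_t$ is real, and $Z(\y_t)=\m^*(t)$.
\end{lemma}

\begin{proof}
If $\re\tau\in\{0,\frac12\}$, this follows from \eqref{E:hom}, \eqref{E:mod} and Theorem~\ref{T:RV}. Otherwise $u=1-N\tau$ has modulus $1$ and $-\bar\tau=\tau/u$. Hence $\bar\x_\tau=u^{-1}\x_\tau$ and $2M(\tau)=(1+u)Z(\tau)$. Now $\gamma_t$ is $(1+u)/2$ for $N=4$ and $-(1+u)$ for $N=3$. Thus $\bar\gamma_t=\gamma_t/u$, and both assertions follow.
\end{proof}

Outside $\Omega$, the function $M$ need not equal the Mahler measure. It can nevertheless be recovered from Mahler measures.

\begin{theorem}\label{T:span}
For every $\tau\in\mathcal H$, the number $M(\tau)$ is a finite $\Z$-linear combination of Mahler measures $\m(R_{t(a\tau+b)})$, where $a\in\Z_{>0}$, $b\in\Q$ and $a\tau+b\in\Omega$.
\end{theorem}

\begin{proof}
With $q=e^{2\pi i\tau}$ we have
\[M(\tau)=-\frac1\ell\log|q|-\ell\sum_{j\ge1}j\chi(j)\log|1-q^j|.\]
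For small $q$ this is in \cite{RV} and \cite[\S2]{LR}, and both sides are real analytic on $\mathcal H$. As observed in \cite[\S2]{LR}, it follows that for every prime $p$
\begin{equation}\label{E:Hecke}
\sum_{j=0}^{p-1}M(\tau+j/p)=(1+\chi(p)p^2)M(p\tau)-\chi(p)p\,M(p^2\tau).
\end{equation}
Since $M$ has period $1$, the assertion holds when $\im\tau$ is large. By induction, we may assume it for all points with imaginary part at least $2\im\tau$.

Choose $\delta>0$ such that $\Omega$ contains the segment $[0,\delta]+i\im\tau$. Choose a squarefree $d>1$ with $\varphi(d)/d<\delta$. In the ring $\Z[U]/(U^d-1)$, let $\mathcal I$ be the ideal generated by the elements $\sum_{j=0}^{p-1}U^{jd/p}$ for primes $p\mid d$. The quotient is $\bigotimes_{p\mid d}\Z[\zeta_p]\cong\Z[\zeta_d]$, so any $\varphi(d)$ consecutive powers of $U$ form a $\Z$-basis of it. Take $j_0$ with $0\le\re\tau+j_0/d<1/d$, and write
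\[1\equiv\sum_{j=j_0}^{j_0+\varphi(d)-1}n_jU^j\pmod{\mathcal I},\qquad n_j\in\Z.\]
Apply the additive map $U^j\mapsto M(\tau+j/d)$. By \eqref{E:Hecke}, it sends $\mathcal I$ to integer combinations of values of $M$ at points $p(\tau+j/d)$ and $p^2(\tau+j/d)$, where the induction hypothesis applies. The points $\tau+j/d$ occurring in the displayed sum lie in $\Omega$, where Theorem~\ref{T:RV} applies.
\end{proof}

For an imaginary quadratic field $K\subset\CC$, let $\mathcal M_K$ be the $\Q$-span of the Mahler measures $\m(R_{t(\tau)})$ with $\tau\in K\cap\Omega$.

\begin{corollary}\label{C:span}
If the lattice of $\x$ is contained in $K$, then $\re(\beta Z(\x))\in\mathcal M_K$ for every $\beta\in K$.
\end{corollary}

\begin{proof}
We may assume that $\x=\x_\tau$ with $\tau\in K$, and that $\beta$ is $1$ or $N\tau+1$. By \eqref{E:hom} and \eqref{E:mod}, the number is then $M(\tau)$ or $M(\tau/(N\tau+1))$.
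\end{proof}

\begin{lemma}\label{L:model}
Let $t=t(\tau)\ne0$. Then $E_t$ is isogenous over $\Q(t)$ to a curve $E'_t$ with a $\Q(t)$-rational point of order $N$, such that this pair is isomorphic over $\CC$ to $(\CC/(\Z+N\tau\Z),\tau)$.
\end{lemma}

\begin{proof}
For $N=4$ take $E'_t=\FF_t$ and the point $(4t,4t^2)$. For $N=3$ take $Y^2=X^3+t^2(X+4t)^2$ and the point $(0,4t^2)$; the quotient by this point is $\mathcal C_t$. The $j$-invariants of $E'_t$ and of its quotient are
\[\frac{(t^2-16t+16)^3}{t(t-16)},\ \frac{(t^2+224t+256)^3}{t(t-16)^4}\quad\text{resp.}\quad\frac{t(t-24)^3}{t-27},\ \frac{t(t+216)^3}{(t-27)^3}.\]
These are the classical expressions for $j(N\tau)$ and $j(\tau)$ (cf.\ \cite[\S2]{ST}). The two functions generate the function field of $X_0(N)$. This proves the claim for all but finitely many $t$, and the rest follows by continuity.
\end{proof}

\section{Classification of the CM parameters}\label{S:CM}

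Let $t=t(\tau)$ be a CM parameter, and put $K=\Q(\tau)$ and $\x=\x_\tau=(\Lambda,z)$. There are unique integers $A>0$, $B$, $C$ with
\[NA\tau^2+B\tau+C=0,\qquad\gcd(A,B,C)=1.\]
Put $D=B^2-4NAC=f^2d_K$ and $\theta=NA\bar\tau=C/\tau$, and let $\OO=\Z[\theta]$ be the order of discriminant $D$. Let $h=\#\Pic(\OO)$. A subscript $p$ on a lattice or a ring denotes the tensor product with $\Z_p$.

An element $a+bN\tau\in\Lambda$ preserves both $\Lambda$ and $\Lambda+\Z z=\Z+\tau\Z$ exactly when $A\mid b$. So $\OO$ is the ring of common multipliers of these two lattices, and $[\Lambda:\OO]=A$. It acts on $z$ through the ring homomorphism $\rho:\OO\to\Z/N\Z$ with $\rho(\theta)=0$. Put $\varepsilon=\chi\circ\rho$. Then
\begin{equation}\label{E:equiv}
\phi_\x(\alpha\omega)=\varepsilon(\bar\alpha)\phi_\x(\omega)\qquad(\alpha\in\OO).
\end{equation}
By \eqref{E:rigid}, $\OO^\times=\{\pm1\}$. We extend $\varepsilon$ and $\phi_\x$ continuously to $\OO_\ell$ and $\Lambda_\ell$.

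Since $N\tau$ is a root of $AX^2+BX+NC$, the $\OO_p$-module $\Lambda_p$ is free exactly when $p\nmid\gcd(A,B,NC)$. Thus $\Lambda_p=g_p\OO_p$ for some $g_p$ whenever $p\ne\ell$. At $\ell$ there are two possibilities.
\begin{itemize}
\item \emph{Type I:} $\ell\nmid\gcd(A,B)$. Then $\Lambda_\ell=g_\ell\OO_\ell$. After adjusting the sign of $g_\ell$, we have $\phi_\x(g_\ell\alpha)=\varepsilon(\bar\alpha)$.
\item \emph{Type II:} $\ell\mid\gcd(A,B)$. Then $\ell\nmid C$. With $g_\ell=1/\theta$, we have $\Lambda_\ell=g_\ell(N\Z_\ell+\theta\Z_\ell)$ and $\phi_\x(g_\ell(Na+b\theta))=\chi(b)$.
\end{itemize}

Let $I$ be the group of fractional $\OO$-ideals prime to $Nf$, identified with the corresponding group of $\OO_K$-ideals. For $\fa\in I$ put $\fa*\x=(\fa^{-1}\Lambda,z)$, where points of order $N$ are identified through $(\fa^{-1}\Lambda)_\ell=\Lambda_\ell$. If $\alpha\OO\in I$, then
\begin{equation}\label{E:princ}
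(\alpha\fa)*\x=\varepsilon(\alpha)\alpha^{-1}(\fa*\x).
\end{equation}
The main theorem of complex multiplication \cite[Theorem 5.4]{Sh} and Lemma~\ref{L:model} show that $t$ is abelian over $K$, and that the Artin symbol of $\fa$ sends $t$ to $t(\fa*\x)$. The next result is a form of the classification of Heegner points in \cite[\S I.1]{GKZ}.

\begin{proposition}\label{P:class}
\begin{itemize}
\item[(i)] $K(t)$ is the ring class field $H$ of $\OO$. Two CM parameters are conjugate over $K$ if and only if they have the same $\OO$, $\rho$ and type.
\item[(ii)] If $N\nmid B$, then $K\subset\Q(t)$ and $n=2h$. If $N\mid B$, then $K\not\subset\Q(t)$, $n=h$, and $t$ has a real conjugate.
\item[(iii)] $t$ is totally real if and only if $N\mid B$ and $\Pic(\OO)$ is killed by $2$. In that case $\Q(t)/\Q$ is Galois with group $\Pic(\OO)$.
\item[(iv)] If $N\mid B$, then $(N|D|)^{h/2}\in\Q$.
\end{itemize}
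\end{proposition}

\begin{proof}
(i) If $\fa*\x=\alpha^{-1}\x$, then $\alpha\fa^{-1}$ and its inverse preserve $\Lambda$ and $\Lambda+\Z z$, so $\fa=\alpha\OO$. Together with \eqref{E:princ}, this gives $K(t)=H$. The action of $I$ preserves $\OO$, $\rho$ and the type. Conversely, by the local descriptions above, two marked lattices with the same invariants differ by a finite idele. By weak approximation they differ by an element of $I$ and a homothety.

(ii) We have $K\not\subset\Q(t)$ exactly when $\bar t$ is conjugate to $t$ over $K$. Complex conjugation preserves $\OO$ and the type, and replaces $\rho(\alpha)$ by $\rho(\bar\alpha)$. Since $\theta+\bar\theta=-B$, it fixes $\rho$ exactly when $N\mid B$. In that case consider the point $\tau'$ given by $(1,B,AC)$ in type I, or by $(AC,B,1)$ in type II. It has the same invariants as $\tau$. Either $\tau'$ or $-1/(N\tau')$ has real part in $\frac12\Z$, so $t(\tau')$ is real.

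(iii) For real $t$, the complex conjugate of $t(\fa*\x)$ is $t(\bar\fa*\x)=t(\fa^{-1}*\x)$. This gives the criterion. When it holds, $\Q(t)=H\cap\mathbb R$ contains every conjugate of $t$.

(iv) For $\alpha\OO\in I$ we have $\chi(\Nm\alpha)=\varepsilon(\alpha)\varepsilon(\bar\alpha)=1$. So $\chi\circ\Nm$ is a character of $\Pic(\OO)$ of order at most $2$, and it is trivial only if $K=\Q(\sqrt{-N})$. Hence $h$ is even or $N|D|$ is a square.
\end{proof}

Giving $\rho$ is the same as giving $B$ modulo $2N$. A discriminant $D$ with one class per genus therefore yields three totally real orbits for $P_t$ if $16\mid D$. For $Q_t$ it yields one orbit if $3\,\|\,D$ and $D\ne-3$, and two if $9\mid D$. There are no other totally real orbits. There are finitely many such discriminants, and under GRH the $101$ known ones are all of them (see \cite{Vo}). They give the following numbers of orbits.
\[\begin{array}{c|ccccc}
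n&1&2&4&8&16\\\hline
P_t&3&12&24&24&9\\
Q_t&3&15&24&17&4
\end{array}\]
The first three columns agree with \cite[\S3]{ST}. None of our results depends on the completeness of this list.

\section{$L$-functions and character sums}\label{S:L}

Let $\Psi$ be the set of the $h$ homomorphisms $\psi:I\to\CC^\times$ with $\psi(\alpha\OO)=\varepsilon(\alpha)\alpha$. For $\psi\in\Psi$, let $L(\psi,s)=\prod_pL_p(\psi,s)$ be the $L$-function of the associated primitive Hecke character, the product running over rational primes. Let $N_\psi$ be $|d_K|$ times the norm of its conductor.

\begin{proposition}\label{P:L}
We have $L(E_t,s)=\prod_{\psi\in\Psi}L(\psi,s)$ if $N\mid B$, and $L(E_t,s)=\prod_{\psi\in\Psi}L(\psi,s)L(\bar\psi,s)$ otherwise. Moreover,
\begin{equation}\label{E:FE}
\frac{L^{(n)}(E_t,0)}{n!}=\pm\Bigl(\prod_{\psi\in\Psi}\frac{N_\psi}{4\pi^2}\Bigr)^{n/h}L(E_t,2)\ne0.
\end{equation}
\end{proposition}

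\begin{proof}
Let $\mathfrak P\nmid Nf$ be a prime of $H$ where $E'_t$ has good reduction. The Hecke character $\psi_H$ of $E'_t/H$ sends $\mathfrak P$ to the generator $\alpha$ of $\Nm_{H/K}\mathfrak P$ that lifts Frobenius. This endomorphism fixes the rational point of Lemma~\ref{L:model}, so $\alpha\in\OO$ and $\varepsilon(\alpha)=1$. Hence $\psi_H=\psi\circ\Nm_{H/K}$ for every $\psi\in\Psi$. The set $\Psi$ is a coset of the character group of $\Gal(H/K)$, so $L(\psi_H,s)=\prod_\psi L(\psi,s)$.

By Deuring's theorem \cite[II.10.5]{Si}, which is invariant under isogeny, $L(E_t,s)$ is $L(\psi_H,s)$ if $K\not\subset\Q(t)$, and $L(\psi_H,s)L(\bar\psi_H,s)$ otherwise. Finally, Hecke's functional equation gives $L(\psi,0)=0$ and $|L'(\psi,0)|=N_\psi|L(\psi,2)|/(4\pi^2)$.
\end{proof}

Write $a_{(p)}$ for the largest power of $p$ dividing $a$. We define correction factors $e_p(\psi)$ for $p\mid Nf$. First,
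\[e_\ell(\psi)=\begin{cases}
1&\text{if }\ell\nmid B,\\
L_\ell(\psi,2)^{-1}&\text{if }\ell\mid B,\ \ell\nmid A,\\[2pt]
\dfrac{(N_\psi)_{(\ell)}}{N D_{(\ell)}}\,L_\ell(\psi,0)^{-1}&\text{if }\ell\mid B,\ \ell\mid A.
\end{cases}\]
Next let $p\ne\ell$ and $p^r\,\|\,f$ with $r\ge1$. Put $u=\chi(p)p^{-2}$ and $\OO^{(j)}=\Z_p+p^j\OO_{K,p}$. Let $c\le r$ be the least non-negative integer such that the $p$-component of $\psi$ is trivial on $\OO^{(c)\times}$. Then
\[e_p(\psi)=\begin{cases}
1+u+\dots+u^{r-c}&\text{if }c\ge1,\\
(1+u+\dots+u^{r-1})L_p(\psi,2)^{-1}+\bigl(1-\frac1p\bigl(\frac{d_K}p\bigr)\bigr)u^r&\text{if }c=0.
\end{cases}\]
Put $e(\psi)=\prod_{p\mid Nf}e_p(\psi)$. By \eqref{E:hom} and \eqref{E:princ}, the sum
\[\lambda(\psi)=\sum_{[\fa]\in\Pic(\OO)}\psi(\fa)^{-1}Z(\fa*\x_\tau)\]
does not depend on the representatives $\fa\in I$.

\begin{proposition}\label{P:sum}
For every $\psi\in\Psi$ we have $e(\psi)\ne0$ and
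\[|\lambda(\psi)|=\frac{\kappa\sqrt{A|D|}}{4\pi^2}\,|e(\psi)L(\psi,2)|.\]
Moreover, $\prod_\psi\lambda(\psi)\in K^\times\cdot(N|D|)^{h/2}\pi^{-2h}\prod_\psi L(\psi,2)$.
\end{proposition}

\begin{proof}
The lattice $\fa^{-1}\Lambda$ has covolume $v(\Lambda)/\Nm\fa$, so $\phi_{\fa*\x}=\chi(\Nm\fa)\phi_\x$ on it. Also $\psi(\fa)\psi(\bar\fa)=\chi(\Nm\fa)\Nm\fa$. Hence
\[\lambda(\psi)=\frac{\kappa\,v(\Lambda)}{4\pi^2}\sum_{[\fa]}\ \sum_{0\ne\omega\in\fa^{-1}\Lambda}\phi_\x(\omega)\frac{\bar\omega\,\psi(\bar\fa)}{\Nm(\omega\fa)^2}.\]
Every finite idele can be written as $\omega a$ with $\omega\in K^\times$ and $\fa=a\OO\in I$. The formula
\[\xi(\omega a)=\varepsilon(\bar a_\ell)\,\bar\omega\,\psi(\bar\fa)\Nm(\omega\fa)^{-2}\]
defines the finite part of the idele class character attached to $\fa\mapsto\psi(\bar\fa)\Nm(\fa)^{-2}$. Its modulus is $\|\cdot\|^{3/2}$, where $\|\cdot\|$ is the idele norm. Its local $L$-factor at $p$ is $L_p(\psi,2)$.

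Let $\Phi_p$ be the characteristic function of $\Lambda_p$ for $p\ne\ell$, and let $\Phi_\ell$ be $\phi_\x$ extended by zero. By \eqref{E:equiv}, $\Phi_p\xi_p$ is invariant under $\OO_p^\times$. The pairs $([\fa],\pm\omega)$ parametrize the finite ideles modulo $\prod_p\OO_p^\times$, and $2v(\Lambda)=\sqrt{|D|}/A$. Therefore
\begin{equation}\label{E:Euler}
\lambda(\psi)=\frac{\kappa\sqrt{|D|}}{4\pi^2A}\prod_pJ_p,\qquad J_p=\int_{K_p^\times}\Phi_p\,\xi_p,
\end{equation}
where $\OO_p^\times$ has volume $1$. All sums and products converge absolutely. We claim that
\begin{equation}\label{E:local}
|J_p|=A_{(p)}^{3/2}\,|e_p(\psi)L_p(\psi,2)|\ne0,
\end{equation}
where $e_p=1$ for $p\nmid Nf$. When $\Lambda_p=g_p\OO_p$, we have $\|g_p\|=[\Lambda_p:\OO_p]=A_{(p)}$. This proves \eqref{E:local} for $p\nmid Nf$.

\emph{The case $p\mid f$, $p\ne\ell$.} Let $S_j$ be the integral of $\xi_p$ over $\OO^{(j)}$, for the measure giving $\OO^{(j)\times}$ volume $1$. Then $J_p=\xi_p(g_p)S_r$, and $S_j=0$ for $j<c$. For $j\ge1$, the non-units of $\OO^{(j)}$ form $p\OO^{(j-1)}$. Since $\xi_p(p)=\chi(p)p^{-3}$, we get
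\[S_j=1+[\OO^{(j-1)\times}:\OO^{(j)\times}]\,\chi(p)p^{-3}S_{j-1}.\]
The index is $p$ for $j\ge2$, and $p-(\frac{d_K}p)$ for $j=1$. If $c=0$, then $S_0=L_p(\psi,2)$. If $c\ge1$, then $\xi_p$ is ramified at every prime above $p$, because it is trivial on $\Z_p^\times$; thus $L_p(\psi,s)=1$. In both cases $S_r=e_p(\psi)L_p(\psi,2)$.

The number $(1-\frac1p(\frac{d_K}p))|L_p(\psi,2)|$ is at most $(1+p^{-1})/(1-p^{-3})$ if $p$ is inert, and at most $(1-p^{-3/2})^{-1}$ otherwise. Both bounds are less than $2$. Hence $|S_r-1|\le2\sum_{j\ge1}p^{-2j}\le\frac23$, and $S_r\ne0$.

\emph{The case $p=\ell$, type I.} Here $J_\ell=\xi_\ell(g_\ell)\int_{\OO_\ell}\varepsilon(\bar\alpha)\xi_\ell(\alpha)$. If $\ell\mid B$, then $\OO_\ell$ is a local ring and $\varepsilon$ is supported on its units, so the integral is $1$. If $\ell\nmid B$, then $\OO_\ell=\Z_\ell\times\Z_\ell$, and $\varepsilon(\bar\alpha)$ is $\chi$ of one coordinate. The character $\xi_\ell$ is ramified in that coordinate only, so the integral is $L_\ell(\psi,2)$.

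\emph{The case $p=\ell$, type II.} Define functions supported on $\OO_\ell$ by
\[\phi_0(a+b\theta)=\chi(a),\qquad\phi_1(a+b\theta)=\mathbf 1_{N\mid a}\,\chi(b).\]
Then $J_\ell=\xi_\ell(g_\ell)\int\phi_1\xi_\ell$, and $\|g_\ell\|=NA_{(\ell)}$. Take Fourier transforms with respect to the standard character of $\Q_\ell$ composed with the trace. The self-dual measure gives $\OO_\ell$ volume $D_{(\ell)}^{-1/2}$. Put $\delta=N(\theta-\bar\theta)$. For $\alpha=a+b\theta$ and $\beta=a'+b'\theta$ we have $\Tr(\alpha\bar\beta/\delta)=(ba'-ab')/N$. Evaluating the Gauss sum gives
\[\hat\phi_0(\bar\beta/\delta)=c_0\,\phi_1(\beta),\qquad|c_0|=(ND_{(\ell)})^{-1/2}.\]
Put $\xi'(\alpha)=\xi_\ell(\bar\alpha)$ and $\xi''=\|\cdot\|/\xi'$. Since $\|\delta\|^{-1}=N^2D_{(\ell)}$, we obtain
\[\Bigl|\int\hat\phi_0\,\xi'\Bigr|=N^{5/2}D_{(\ell)}\Bigl|\int\phi_1\xi_\ell\Bigr|.\]
The function $\phi_0=\varepsilon$ is supported on $\OO_\ell^\times$, where it equals $\xi'$. So $\int\phi_0\xi''=1$. Tate's local functional equation \cite{Ta} states that
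\[L(\xi')^{-1}\int\hat\phi_0\,\xi'=\epsilon(\xi'')\,L(\xi'')^{-1}\int\phi_0\,\xi''.\]
For a character of modulus $\|\cdot\|^\sigma$, the modulus of the $\epsilon$-factor is the $(\frac12-\sigma)$-th power of the norm of the product of its conductor and the different. Here $\sigma=-\frac12$, so $|\epsilon(\xi'')|=(N_\psi)_{(\ell)}$. Also $L(\xi')=L_\ell(\psi,2)$ and $L(\xi'')=\overline{L_\ell(\psi,0)}$. This gives the equality in \eqref{E:local}. Finally $L_\ell(\psi,0)^{-1}\ne0$, because $|\psi(\mathfrak p)|=\sqrt{\Nm\mathfrak p}\ne1$ wherever $\psi$ is unramified.

Now \eqref{E:Euler} and \eqref{E:local} give the first assertion. For the second, note that $\Phi_p$ is locally constant, compactly supported and rational valued. So $J_p$ is a finite sum of products of geometric series. It is therefore a rational function over $\Q$, independent of $\psi$, of finitely many values of $\xi_p$. Almost all factors of $b(\psi)=\prod_pJ_p/L_p(\psi,2)$ equal $1$. An automorphism $\sigma$ of $\CC$ over $K$ permutes $\Psi$, and the character attached to $\sigma\circ\psi$ is $\sigma\circ\xi$. Hence $b(\sigma\circ\psi)=\sigma(b(\psi))$, and $\prod_\psi b(\psi)\in K^\times$. Since $\kappa\in\Q\sqrt N$, the proof is complete.
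\end{proof}

Choose representatives $\fa_1,\dots,\fa_h\in I$ of $\Pic(\OO)$. For $\y=\gamma^{-1}\x_\tau$ with $\gamma\in K^\times$, and for $w>0$, put
\begin{equation}\label{E:S}
\mathsf W(\y)=\bigl(Z(\fa_i^{-1}\fa_j*\y)\bigr)_{i,j},\qquad S(w)=\prod_{\psi\in\Psi}\frac{\kappa\sqrt{w|D|}\;|e(\psi)|}{N_\psi}>0.
\end{equation}

\begin{corollary}\label{C:det}
Let $w=A|\gamma|^2$.
\begin{itemize}
\item[(i)] If $N\nmid B$, then $|\det\mathsf W(\y)|^2=\pm S(w)^2L^{(n)}(E_t,0)/n!$, and $S(w)^2\in\Q$.
\item[(ii)] If $N\mid B$ and $\det\mathsf W(\y)$ is real, then $\det\mathsf W(\y)=\pm S(w)L^{(n)}(E_t,0)/n!$, and $S(w)\in\Q$.
\end{itemize}
\end{corollary}

\begin{proof}
The vectors $(\psi(\fa_j)^{-1})_j$ form a basis of eigenvectors of $\mathsf W(\y)$, with eigenvalues $\gamma\lambda(\psi)$. The identities now follow from Propositions~\ref{P:L} and~\ref{P:sum}. The last assertion of Proposition~\ref{P:sum} gives the rationality in (i). Together with Proposition~\ref{P:class}(iv), it shows in (ii) that $S(w)\in K\cap\mathbb R=\Q$.
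\end{proof}

\section{Main results}\label{S:main}

For a real CM parameter $t$, put $w(t)=A|\gamma_t|^2\in\Q_{>0}$, where $A$ belongs to the point $\tau$ used to define $\y_t$. Then $\y_t$ has covolume $\sqrt{|D|}/(2w(t))$.

\begin{theorem}\label{T:real}
Let $t$ be a totally real CM parameter of any degree $n$. Write $\Gal(\Q(t)/\Q)=\{\sigma_1,\dots,\sigma_n\}$, $t_i=t^{\sigma_i}$ and $t_{ij}=t^{\sigma_i\sigma_j}$. The numbers $c_{ij}$ defined by \eqref{E:c} below are rational and satisfy
\[c_{ij}^2=\frac{w(t)\,w(t_j)}{w(t_i)\,w(t_{ij})}.\]
The number $S(w(t))$ in \eqref{E:S} is rational and non-zero, and
\[\det\bigl(c_{ij}\,\m^*(t_{ij})\bigr)_{1\le i,j\le n}=\pm S(w(t))\,\frac{L^{(n)}(E_t,0)}{n!}.\]
\end{theorem}

\begin{proof}
Let $\fa_i$ correspond to $\sigma_i$ under Proposition~\ref{P:class}(iii), and recall that $\sigma_i^2=1$. By \eqref{E:rigid}, there are unique $\beta_i,c_{ij}\in K^\times$ with
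\begin{equation}\label{E:c}
\fa_i*\y_t=\beta_i\,\y_{t_i},\qquad\fa_i*\y_{t_{ij}}=\beta_i\,c_{ij}\,\y_{t_j}.
\end{equation}
Define the operators $T_i\y=\beta_i^{-1}(\fa_i*\y)$ and $\bar T_i\y=\bar\beta_i^{-1}(\bar\fa_i*\y)$. They all commute, and
\begin{equation}\label{E:T}
T_i^{-1}T_j\y_t=c_{ij}^{-1}\y_{t_{ij}}.
\end{equation}
Since $\y_t$ and $\y_{t_i}$ are real, we have $\bar T_i\y_t=T_i\y_t$ for all $i$. So the left side of \eqref{E:T} is real. As $\y_{t_{ij}}$ is real too, \eqref{E:rigid} gives $\bar c_{ij}=c_{ij}$, that is, $c_{ij}\in\Q$. The operator $T_i$ multiplies covolumes by $w(t)/w(t_i)$. Comparing covolumes in \eqref{E:T} gives the formula for $c_{ij}^2$.

Applying $Z$ to \eqref{E:T} and using Lemma~\ref{L:real}, we find
\[c_{ij}\,\m^*(t_{ij})=\beta_i^{-1}Z(\fa_i^{-1}\fa_j*\y_t)\,\beta_j.\]
The matrix in the theorem is thus real and similar to $\mathsf W(\y_t)$. Corollary~\ref{C:det}(ii) finishes the proof.
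\end{proof}

Rescaling rows and columns turns this matrix into $\bigl(\operatorname{sgn}(c_{ij})\,\m^*(t_{ij})/\sqrt{w(t_{ij})}\bigr)$. This explains the square roots in the matrices of \cite[\S5]{ST}.

\begin{theorem}\label{T:all}
Let $t$ be any CM parameter, of degree $n$ and with CM field $K$. There are rational functions $G_{ij}$, each a finite product of integer powers of polynomials $R_{t'}$ with $E_{t'}$ having CM by $K$, and $r,s\in\Q^\times$, such that
\[\det\bigl(\m(G_{ij})\bigr)_{1\le i,j\le n}=\frac r{\pi^{2n}}L(E_t,2)=s\,L^{(n)}(E_t,0).\]
\end{theorem}

\begin{proof}
It is enough to find an $n\times n$ matrix with entries in $\mathcal M_K$ and determinant in $\Q^\times L^{(n)}(E_t,0)$. We can then clear denominators, and use $\m(GG')=\m(G)+\m(G')$ and \eqref{E:FE}.

Suppose that $N\nmid B$, so that $n=2h$. With $\mathsf W=\mathsf W(\x_\tau)$, the matrix
\[\begin{pmatrix}\re\mathsf W&\re(\sqrt D\,\mathsf W)\\\re(\mathsf W/\sqrt D)&\re\mathsf W\end{pmatrix}\]
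has entries in $\mathcal M_K$ by Corollary~\ref{C:span}. Its determinant is $|\det\mathsf W|^2$, so Corollary~\ref{C:det}(i) applies.

Suppose that $N\mid B$, so that $n=h$. Replacing $t$ by a conjugate does not change the $L$-function, so we may assume that $t$ is real. Let $V$ be the $h$-dimensional space of functions $g:I\to\CC$ with $g(\alpha\fa)=\varepsilon(\alpha)\alpha\,g(\fa)$. Let $V_K\subset V$ consist of the functions with values in $K$. The operator
\[(\mathcal Tg)(\fb)=\sum_{[\fa]\in\Pic(\OO)}Z(\fa^{-1}\fb*\y_t)\,g(\fa)\]
on $V$ has determinant $\det\mathsf W(\y_t)$. Since $\varepsilon(\bar\alpha)=\varepsilon(\alpha)$, the formula $(\iota g)(\fa)=\overline{g(\bar\fa)}$ defines an antilinear involution of $V$ that preserves $V_K$. It commutes with $\mathcal T$, because $\y_t$ is real.

The vectors $g+\iota g$ and $\sqrt D(g-\iota g)$ are fixed by $\iota$. So $V_K$ has a $K$-basis of fixed vectors, and this is a $\CC$-basis of $V$. The entries of $\mathcal T$ in this basis are real, and they are $K$-linear combinations of the numbers $Z(\fa*\y_t)$. Taking real parts and using Corollary~\ref{C:span}, we see that they lie in $\mathcal M_K$. Now Corollary~\ref{C:det}(ii) applies.
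\end{proof}

\section{Examples}\label{S:ex}

Throughout this section $g=\gcd(a,b)$.

\begin{example}
Let $N=4$. Let $m$ be odd and squarefree, and suppose that $\Q(\sqrt{-2m})$ has one class per genus. Put $\tau_{a,j}=\frac j2+\frac{\sqrt{-2m}}{4a}$ and $t_{a,j}=t(\tau_{a,j})$ for $a\mid m$. The point $\tau_{1,0}$ has $(A,B,C)=(2,0,m)$, $D=-32m$ and $\Lambda=\OO_K$. It is of type II, and $e(\psi)/N_\psi=1/(128m)$. Hence $S(2)=m^{-n/2}$.

Let $\fa_a$ be the ideal with $\fa_a^2=a\OO$. Put $\beta=1+\sqrt{-2m}$ and $\fb=\beta\OO_K\cap\OO$. The ideals $\fa_a\fb^j$, with $a\mid m$ and $j\in\{0,1\}$, represent $\Pic(\OO)$. We have $\fa_a*\x_{\tau_{1,j}}=\chi(a)\x_{\tau_{a,j}}$ and $\fa_a^{-1}\fa_b=(g/a)\fa_{ab/g^2}$. So by \eqref{E:princ},
\[Z(\fa_a^{-1}\fa_b*\x_{\tau_{1,j}})=\frac{\chi(b)}a\,\chi(g)\,g\;\mu(t_{ab/g^2,j}).\]
The operator $\y\mapsto\beta(\fb*\y)$ multiplies the marked point by $\beta$. It sends $\x_{\tau_{1,0}}$ to $\x_{\tau_{1,1}}$, and its square is $-1$. After multiplying the row $(a,i)$ by $(-1)^ia$ and the column $(b,j)$ by $\chi(b)$, we obtain
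\[\det\Bigl((-1)^{ij}\chi(g)\,g\;\mu(t_{ab/g^2,\,i+j})\Bigr)=\pm\frac{L^{(n)}(\FF_{t_{1,0}},0)}{n!}.\]
For $m=1$ and $m=3$, the constants agree with those of identities \#2 and \#29 in \cite{ST}. The values $m=15,21,35,39,51,65,95$ give $n=8$. The values $m=105,165,231$ give $n=16$, and the first of these is \eqref{E:16}.
\end{example}

\begin{example}
Let $N=3$ and $m\in\{185,385,665,1001,1105\}$. Put $\tau_a=\frac12+\frac{\sqrt{-3m}}{6a}$ and $t_a=t(\tau_a)$ for $a\mid m$. Then $\y_{t_a}=\x_{\tau_a}$. (If $\tau_a\notin\mathcal D$, write $\tau_a=(\tau-1)/(3\tau-2)$ with $\tau\in\mathcal D$, and use \eqref{E:mod}.) Here $D=-3m$, $w(t_1)=1$, $N_\psi=9m$ and $e(\psi)=1$. Again $\fa_a*\x_{\tau_1}=\chi(a)\x_{\tau_a}$, and the same computation gives
\[\det\bigl(\chi(g)\,g\;\m^*(t_{ab/g^2})\bigr)_{a,b\mid m}=\pm\frac{3^n}{n!}\,L^{(n)}(\mathcal C_{t_1},0).\]
For $m=185$ this recovers the matrix and the constant $27/8$ of identity \#71 in \cite{ST}. The other four values give $n=8$.
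\end{example}

\begin{example}
The parameter $t=8+8\sqrt{-3}$ is used in \cite[\S7]{ST} to illustrate the difficulty at complex places. It corresponds to $N=4$ and $\tau=(-1+\sqrt{-3})/4$, with $D=-12$, $N_\psi=48$ and $e(\psi)=1$. So $S(1)^2=4/3$. Adding the defining series shows that $Z(\tau)=Z(\frac\tau2)+Z(\frac{\tau+1}2)$. The two points on the right lie on the boundary arcs of $\mathcal D$, and their parameters are $8\pm4\sqrt3$ \cite[Table 1]{ST}. Put $\mu_\pm=\mu(8\pm4\sqrt3)$. Lemma~\ref{L:real} and \eqref{E:hom} give $Z(\tau)=\mu_+/(1+\tau)-\mu_-/\tau$, so $\sqrt3\,\im Z(\tau)=3\mu_--\mu_+$. Hence
\[\det\begin{pmatrix}3\mu(t)&\mu_+-3\mu_-\\3\mu_--\mu_+&\mu(t)\end{pmatrix}=2L''(\FF_t,0).\]
\end{example}

\section{Curves without complex multiplication}\label{S:non}

Let $t$ be a real quadratic irrational with conjugate $t^\sigma$, and suppose that $\FF_t$ and $\FF_{t^\sigma}$ are isogenous over $\Q(t)$. Conjecture 7.1 of \cite{ST} asserts that
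\begin{equation}\label{E:conj}
a\,\mu(t)^2+b\,\mu(t^\sigma)^2\in\Q\cdot\pi^{-4}L(\FF_t,2)\quad\text{for some }a,b\in\Z\setminus\{0\}.
\end{equation}
For an integer $k>3$, the number $r=\sqrt{k^2+16}$ is irrational. Consider the two pairs of conjugates
\[u_\pm(k)=8\pm\Bigl(r+\frac{16}r\Bigr),\qquad v_\pm(k)=\frac{(r\pm k)^4}{16}.\]

\begin{theorem}\label{T:false}
The parameters $u_+(k)$ and $v_+(k)$ satisfy the hypothesis of the conjecture. For every sufficiently large integer $k$, statement \eqref{E:conj} fails for at least one of $u_+(k)$, $v_+(k)$, $u_+(k^2+1)$ and $v_+(k^2+1)$.
\end{theorem}

The two pairs have the same $L$-function, which allows us to eliminate the $L$-value. Using both $k$ and $k^2+1$ then eliminates $\log k$, and leaves a relation between values of $G$-functions.

Put $X=\mu(r^2)$, $Y=\mu(256/r^2)$ and $W=\mu(-k^2)$, regarded as functions of a large real variable $k$. A tilde denotes the substitution $k\mapsto k^2+1$. We use the known expansions \cite{RV,KO,Ro}
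\begin{equation}\label{E:series}
\begin{aligned}
\mu(t)&=\frac12\log|t|-\sum_{j\ge1}\binom{2j}j^2\frac{t^{-j}}{2j}&&(t\in\mathbb R,\ |t|>16),\\
\mu(t)&=\frac{\sqrt t}4\,{}_3F_2\bigl(\tfrac12,\tfrac12,\tfrac12;1,\tfrac32;\tfrac t{16}\bigr)&&(0<t<16).
\end{aligned}
\end{equation}

\begin{lemma}\label{L:indep}
The functions $X,Y,W,\tilde X,\tilde Y,\tilde W$ are algebraically independent over $\CC(k)$.
\end{lemma}

\begin{proof}
Let $\varpi={}_2F_1(\frac12,\frac12;1;16/r^2)$. By \eqref{E:series} and Pfaff's transformation,
\[X'=\frac k{r^2}\varpi,\qquad Y'=-\frac{4k}{r^3}\varpi,\qquad W'=\frac1r\varpi.\]
Let $\mathcal S$ be the two-dimensional space spanned by the branches of $\varpi$. The monodromy groups of $\mathcal S$ and $\tilde{\mathcal S}$ have finite index in that of Legendre's equation, which is Zariski dense in $\mathrm{SL}_2$. So they act irreducibly, as do their subgroups of finite index. Let $\mathbb L$ be the Picard--Vessiot extension of $\CC(k)$ generated by $r,\tilde r,\mathcal S,\tilde{\mathcal S}$ and their derivatives. Its differential Galois group $\mathcal G$ contains the monodromy and has a faithful completely reducible representation. Hence $\mathcal G$ is reductive (see \cite{PS}).

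Ostrowski's theorem \cite{Ko} says that if primitives of elements of $\mathbb L$ are algebraically dependent over $\mathbb L$, then a non-trivial linear combination of them with constant coefficients lies in $\mathbb L$. Suppose, then, that
\[F=c_1X+c_2Y+c_3W+c_4\tilde X+c_5\tilde Y+c_6\tilde W\in\mathbb L.\]
Let $V$ be the span of $1$ and the orbit $\mathcal GF$, and let $V'$ be the space of derivatives of elements of $V$. Both are finite-dimensional. As $\mathcal G$ is reductive, $V\cong\CC\oplus V'$ as representations. Every local monodromy $T$ satisfies $(T^2-1)^2=0$ on $V'$, and hence on $V$. Therefore no element of $V$ has a $\log^2$ term at any singular point.

Put $a=c_1k/r^2-4c_2k/r^3+c_3/r$. Continue $F'$ along the real axis and around $k=0$. There $\varpi$ has a logarithmic singularity, whereas $r,\tilde X,\tilde Y,\tilde W$ are holomorphic. So $V'$ contains $a\varpi^*$ for some non-zero $\varpi^*\in\mathcal S$. By irreducibility it contains $a\mathcal S$, for both branches of $r$.

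At $k=\infty$ we have $a=(c_1\pm c_3)/k+O(k^{-2})$, and $\mathcal S$ contains a function asymptotic to $\log k$. The absence of $\log^2$ terms forces $c_1=c_3=0$. Then $a\,dk=-4c_2\,dr/r^2$. At $r=0$ the space $\mathcal S$ contains a function asymptotic to $r\log r$, so $c_2=0$.

Now $F'=a_1\tilde\varpi$ with $a_1\in\CC(k,\tilde r)$, so $V'$ contains $a_1\tilde{\mathcal S}$ for both branches of $\tilde r$. The preceding paragraph, in the variable $k^2+1$, gives $c_4=c_5=c_6=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:false}]
For $g\ne0,\pm4$ put $T=8+g+16/g$. One $2$-isogeny from $\FF_T$, or two successive $2$-isogenies from $\FF_{g^2}$, lead over $\Q(g)$ to the curve
\[y^2=x\bigl(x-(g+4)^2\bigr)\bigl(x-(g-4)^2\bigr).\]
In the second case the intermediate curve is $y^2=x(x+g^2)(x+16)$. For $g=\pm r$ we have $T=u_\pm$. For $g=(r\pm k)^2/4$ we have $g^2=v_\pm$ and $T=r^2$. So the four curves $\FF_{u_\pm}$ and $\FF_{v_\pm}$ are isogenous to $\FF_{r^2}$ over $\Q(r)$. This proves the first assertion, and shows that they have the same $L$-function.

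For real $g>4$, the functional equations of Lal\'in--Rogers and Kurokawa--Ochiai \cite[\S1]{LR} read
\[\mu(T)+\mu(16-T)=\mu(g^2),\qquad\mu(g^2)+\mu(256/g^2)=2\mu(T).\]
They give $\mu(u_\pm)=(X\pm Y)/2$ and $\mu(v_\pm)=X\pm W$. The four quadratic forms $(X\pm Y)^2$ and $(X\pm W)^2$ are linearly independent. So if \eqref{E:conj} holds for both $u_+(k)$ and $v_+(k)$, then a non-zero quadratic form $q_1$ over $\Q$ vanishes at the value of $(X,Y,W)$. If it also holds for the other two parameters, then a second such form $q_2$ vanishes at the value of $(\tilde X,\tilde Y,\tilde W)$.

Change variables linearly to $X$ and
\[f_1=Y,\quad f_2=W-X,\quad f_3=\tilde X-2X,\quad f_4=\tilde Y,\quad f_5=\tilde W-\tilde X.\]
The polynomials $q_1$ and $q_2$ are coprime, because they involve disjoint sets of the original variables. Take their resultant with respect to $X$, or one of them if it does not involve $X$. This is a non-zero polynomial over $\Q$, of degree at most $4$, that vanishes at the value of $(f_1,\dots,f_5)$.

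The term $\log k$ cancels in each $f_i$. By \eqref{E:series}, the $f_i$ are $G$-functions of $z=1/k$ with rational coefficients. We now use the following theorem of D.~V. and G.~V. Chudnovsky \cite[Theorem I]{CC} (see also \cite{An}). If finitely many $G$-functions in $\Q[[z]]$, one of which is $1$, are linearly independent over $\Q(z)$, then their values at $z=1/k$ are linearly independent over $\Q$ for all sufficiently large integers $k$. (The theorem is usually stated for a solution of a first order differential system. One reduces to that case by adjoining derivatives.) By Lemma~\ref{L:indep}, it applies to the monomials of degree at most $4$ in $f_1,\dots,f_5$. For large $k$ this contradicts the relation just found.
\end{proof}

\section{Closing remarks}\label{S:end}

The proof of Theorem~\ref{T:all} is constructive. Before denominators are cleared, its constant is $\pm S(A)^2/n!$ or $\pm S(w(t))/n!$. However, the functions $G_{ij}$ can have very many factors, since $\varphi(d)/d$ decreases slowly, and their parameters are in general not conjugates of $t$. We have not proved that such additional parameters are necessary when $t$ has a complex conjugate.

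Theorem~\ref{T:false} does not say which of the four parameters is a counterexample. The numbers $v_\pm(k)$ are algebraic integers, while for large $k$ the numbers $u_\pm(k)$ are not. In view of the integrality condition in Beilinson's conjecture, we expect the failure to occur at $u_+$. The conjecture of Samart and Tao restricted to algebraic integers is neither proved nor disproved here.

\end{document}
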